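# Neural Network flows with a provably critical stable state for $q$-state Potts and clock Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Restricted Boltzmann Machine (RBM) trained on unlabeled spin configurations at many temperatures generates a flow of reconstructions. For the Potts and clock models with $q=2,3,4$, this flow was reported numerically to stabilize at the critical temperature. Later studies found that the states reached by such flows are not critical. Here we construct an RBM flow whose stable state is provably critical. It is trained without temperature labels, the Hamiltonian or the critical point. For the square-lattice Potts model with any $q\ge2$, the clock models with $q\le4$, and any training distribution covering both phases, the stable state is an exact Gibbs state of the true Hamiltonian, at a temperature tending to $T_c$. For $q\le4$ its correlation length is at least a fixed fraction of the lattice size. The number of steps needed for a given accuracy per site does not grow with the lattice. We also prove that ordinary training does not have this universal behavior.

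## I. Introduction

Neural networks (NN) can recognize phases of matter from spin configurations, with or without supervision [1,2]. One unsupervised method is the NN flow [3,4]. A machine is trained on configurations from many temperatures, and its output is repeatedly fed back as input. Giataganas, Huang and Lin [5] applied it to the Potts and clock models with $q=2,3,4$, on lattices up to $20\times20$. A separately trained NN thermometer indicated a stable point at $T_c$, and they proposed that this behavior is universal.

That interpretation has been challenged. Veiga and Vicente [6] obtained the same reading from machines trained on data containing no lattice geometry, and attributed it to the thermometer. Acevedo et al. [7] found that the fixed points of autoencoder flows depend on the hyperparameters and are not critical configurations. They asked whether some network can have a physical fixed point in the statistical sense, and suggested cost functions with physical content. Ng, Huang and Lin [8] extended the flow to clock models with $q\ge5$, and also found that its states are not critical. All these results are numerical. To our knowledge, no NN flow has been proved to reach a critical state.

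In this work we give such a flow (Theorem 1). The flow is the usual alternating RBM reconstruction, and only the training changes. One Kullback–Leibler (KL) term, with a latent gain variable, learns the Hamiltonian up to scale. A second KL term, evaluated after a pooling layer, fixes the scale. The conclusion concerns the distribution of the spins themselves, so it cannot be a thermometer artifact. It also covers the first-order transitions at $q>4$. Theorems 2 and 3 show what goes wrong with the ordinary loss.

Locating a transition by a large-scale observable is an old idea. It underlies block-spin finite-size scaling [9], self-tuning cluster algorithms [10,11] and Forien's rigorous model of self-organized criticality [12]. Those constructions are given the Hamiltonian, whereas ours learns it. The gain variable is a simple case of multiplicative gating [13].

Section II introduces the models and the known results we use. Section III defines the flow and its training. Section IV states and proves the results, and Section V discusses their scope. The Appendix proves the estimate on the pooling layer.

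## II. The $q$-state spin models

Spins $\sigma_x\in\{0,\dots,q-1\}$ live on the $L\times L$ torus, with $N=L^2$ sites. At inverse temperature $\beta$,

$$
\mu_\beta(\sigma)=\frac{e^{\beta U(\sigma)}}{Z_\beta},\qquad U(\sigma)=\sum_{\langle xy\rangle}f(\sigma_x,\sigma_y). \tag{1}
$$

The Potts model has $f(a,b)=\delta_{ab}$, and the clock model has $f(a,b)=\cos\frac{2\pi(a-b)}{q}$. We treat the Potts model for all $q\ge2$ and the clock model for $q\le4$.

For $q=2,3$ the clock model is the Potts model with $\beta$ rescaled, so it needs no separate proof. For $q=4$, put $\tau=\sqrt2\cos(\frac{\pi\sigma}{2}-\frac\pi4)$ and $\tau'=\sqrt2\cos(\frac{\pi\sigma}2+\frac\pi4)$, both equal to $\pm1$. Then $f=(\tau_x\tau_y+\tau'_x\tau'_y)/2$, so $\tau$ and $\tau'$ are independent 2-state Potts models at the same $\beta$.

### A. The training set

Let $\beta_c$ be the critical point. Let $\pi$ be any probability measure on a bounded interval $[0,\beta_{\max}]$ with

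$$
\pi(\{\beta_c\})=0,\qquad 0<\pi(\beta>\beta_c)<1 .
$$

The machine sees only the unlabeled mixture $P=\int\mu_\beta\,\pi(d\beta)$. Two temperatures, one in each phase, are enough. We work with $P$ itself, that is, with unlimited data. Constants $c,C>0$ depend only on the model and on $\pi$.

For $\beta\le\beta_{\max}$, every single-site conditional probability is at least some $e^{-c_0}$. It follows that

$$
\operatorname{Var}_\beta U\ge c_1N. \tag{2}
$$

Indeed, condition on all spins outside a set of at least $N/5$ mutually non-adjacent sites. Then $U$ is a constant plus independent single-site terms. With probability at least $e^{-4c_0}$, all four neighbors of a given site equal $0$, and its term then has variance at least $c$.

### B. The random-cluster representation

A Potts configuration is obtained by sampling the random-cluster measure with $p=1-e^{-\beta}$ and coloring its clusters uniformly and independently [14]. We write $\phi$ for this measure on the torus and $\phi_p$ for the free measure on $\mathbb Z^2$. We write $\phi^0_\Lambda,\phi^1_\Lambda$ for the free and wired measures in a box. Distances are in the maximum norm, and $\Lambda_r(x)$ is the box of radius $r$ around $x$.

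We use the FKG inequality, duality, monotonicity in $p$ and comparison of boundary conditions [14], together with the following results.

**(F1)** The Potts critical point is the self-dual point $\beta_c=\log(1+\sqrt q)$ [15]. For $p>p_c$ the percolation probability $\theta(p)$ is positive. For $p<p_c$, $\phi^1_{\Lambda_n}(0\leftrightarrow\partial\Lambda_n)\le e^{-c(p)n}$ with $c(p)>0$ [16, Theorem 1.2].

**(F2)** For $q\le4$ at $p_c$, the free and wired infinite-volume measures coincide and have no infinite cluster. Open and dual crossings of rectangles of fixed shape have probability at least $c$, uniformly in boundary conditions imposed at a proportional distance [17]. The same therefore holds for circuits in annuli of fixed shape. For $q>4$ the two measures differ at $p_c$ [18].

**(F3)** For each aspect ratio there is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For every FKG measure invariant under the symmetries of $\mathbb Z^2$, if a rectangle is crossed in the short direction with probability $u$, it is crossed in the long direction with probability at least $\psi(u)$ [19, Theorem 1].

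For $\beta<\beta_c$, the correlation length is defined by

$$
\xi(\beta)^{-1}=\lim_n-\tfrac1n\log\phi_p(0\leftrightarrow\partial\Lambda_n).
$$

For $\beta>\beta_c$ we take its value at the dual temperature. For $q\le4$ we have $\xi(\beta_c)=\infty$, and $\xi$ is comparable to the length below which the model behaves critically [20, Theorems 1.3 and 1.4].

## III. Neural Network Flow

### A. The machine and its reconstructions

Each site carries a softmax visible unit with indicators $v_{xa}=\mathbf 1\{\sigma_x=a\}$, $1\le a\le q-1$. We allow arbitrary couplings between all pairs of sites:

$$
F_\lambda(\sigma)=\sum_{x,a}\lambda_{xa}v_{xa}+\sum_{x<y}\sum_{a,b}\lambda_{xa,yb}\,v_{xa}v_{yb},\qquad Q_\lambda\propto e^{F_\lambda}. \tag{3}
$$

No locality or symmetry is imposed. The monomials in (3) and the constant function are linearly independent, so $Q_\lambda$ determines $\lambda$.

The law $Q_\lambda$ is the visible marginal of an RBM, by a standard construction (see, e.g., [21]). For each product $vv'$ in (3), introduce a binary hidden unit with input $w(v+v'-1)$ if the coupling is positive, and $w(v-v')$ otherwise. Summing over this unit produces the coupling $\pm2\log\cosh(w/2)$, plus terms absorbed by the visible biases. A zero coupling gives a disconnected unit.

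The NN flow alternately samples the two layers:

$$
\sigma^{(0)}\to h^{(1)}\to\sigma^{(1)}\to h^{(2)}\to\sigma^{(2)}\to\cdots .
$$

Let $\nu_n$ be the law of $\sigma^{(n)}$. All transition probabilities are positive, so $\nu_n\to Q_\lambda$ from every initial law. We call $Q_\lambda$ the stable state.

### B. The training loss

During training, a latent gain $g\ge0$ multiplies all couplings. Its prior $\rho$ is a trainable probability measure, and

$$
Q_{\lambda,\rho}=\int Q_{g\lambda}\,\rho(dg).
$$

The pooling layer uses two blocks, $B_1=\Lambda_b(0)$ and $B_2=\Lambda_b((4b,0))$, with $b=\lfloor L/8\rfloor$. It finds the most frequent color in each block, breaking ties uniformly and independently. It then outputs one bit, which records whether the two colors agree. Write $R\nu$ for the law of this bit when $\sigma\sim\nu$. The loss is

$$
\mathcal L(\lambda,\rho)=\mathrm{KL}(P\,\|\,Q_{\lambda,\rho})+\mathrm{KL}(RP\,\|\,RQ_\lambda). \tag{4}
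$$

After training, $\rho$ is discarded and the flow runs with the couplings $\lambda$.

### C. The thermometer

For comparison with [5], we use the maximum-likelihood thermometer

$$
\hat\beta(\sigma)=\operatorname*{arg\,max}_{0\le\beta\le\beta_{\max}}\mu_\beta(\sigma).
$$

It is the most probable temperature under a uniform prior, and plays no role in the training or the flow.

## IV. Results

**Theorem 1.** *Consider the Potts model with $q\ge2$ or the clock model with $q\le4$, and any $\pi$ as in Section II A. For large $L$ the loss (4) attains its minimum, and every minimizer has the following properties.*

*(a) The stable state is exactly $\mu_{\beta_L}$ for some $\beta_L>0$.*

*(b) $\beta_L\to\beta_c$ as $L\to\infty$. If $q\le4$, then $\xi(\beta_L)\ge cL$.*

*(c) For every initial law, every $n\ge2$ and every $\eta>0$,*

$$
\frac1N\mathrm{KL}(\nu_n\|\mu_{\beta_c})\le\frac{C}{\sqrt{\log n}}+4|\beta_L-\beta_c|, \tag{5}
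$$

$$
\nu_n\big(|\hat\beta-\beta_c|>\eta\big)\le\frac C{\eta^2}\Big(\frac1{\sqrt{\log n}}+|\beta_L-\beta_c|+\frac1N\Big). \tag{6}
$$

For $q\le4$, part (b) places the stable state inside the critical scaling window. By [20, Theorems 1.3 and 1.4], the one-arm probabilities at $\beta_L$, which determine the magnetic exponent, are within a constant factor of the critical ones at all scales up to a fixed fraction of $L$. For $q=2$ and for the 4-state clock model, $\xi\asymp|\beta-\beta_c|^{-1}$ [22], so $|\beta_L-\beta_c|=O(1/L)$.

### A. The machine learns the Hamiltonian

**Lemma 1.** *If $Q_{\lambda,\rho}=P$, then $Q_\lambda=\mu_\beta$ for some $\beta>0$.*

*Proof.* We have $P(\sigma)=\int e^{\beta U(\sigma)}Z_\beta^{-1}\pi(d\beta)$, which is a strictly increasing function of $U(\sigma)$. Likewise $Q_{\lambda,\rho}(\sigma)$ is a strictly increasing function of $F_\lambda(\sigma)$, unless $\rho=\delta_0$. That case is excluded because $P$ is not uniform. Hence $F_\lambda=\Psi(U)$ with $\Psi$ strictly increasing.

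Let $x,y$ be non-adjacent. The coupling $\lambda_{xa,yb}$ is the mixed difference of $F_\lambda$ over $\sigma_x\in\{0,a\}$ and $\sigma_y\in\{0,b\}$, whatever the other spins are. Give two neighbors of $x$ the color $0$ and the other two the color $a$. Switching $\sigma_x$ between $0$ and $a$ then leaves $U$, and hence $F_\lambda$, unchanged for either value of $\sigma_y$. So $\lambda_{xa,yb}=0$, and $F_\lambda$ is a sum of nearest-neighbor terms.

The function $\Psi(U)$ is invariant under all lattice and color symmetries of $U$. Averaging over them gives $F_\lambda=\sum_{\langle xy\rangle}J(\sigma_x,\sigma_y)$, with one invariant function $J$. For the Potts model this forces $J=\beta f+\text{const}$.

For the 4-state clock model, $J$ takes values $J_0,J_1,J_2$ according to the cyclic distance between the colors. If the neighbors of $x$ are $0,0,2,2$, switching $\sigma_x$ from $0$ to $1$ preserves $U$. Thus $2J_0+2J_2=4J_1$, and again $J=\beta f+\text{const}$.

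Finally, $\beta>0$ because $\Psi$ is strictly increasing. ∎

### B. The stable state is critical

Let $A_L(\beta)$ be the probability under $\mu_\beta$ that the two pooled colors agree.

**Lemma 2.** *Let $L\to\infty$ along a sequence, and let $\beta=\beta(L)$ stay on one side of $\beta_c$. Suppose that either*

*(i) $|\beta-\beta_c|$ is bounded away from zero, or*

*(ii) $q\le4$ and $\xi(\beta)/L\to0$.*

*Then $A_L(\beta)\to1/q$ if $\beta<\beta_c$, and $A_L(\beta)\to1$ if $\beta>\beta_c$.*

The proof is in the Appendix.

*Proof of Theorem 1(a),(b).* By Lemma 2(i) and dominated convergence, the agreement probability of the data satisfies

$$
\bar A_L:=\int A_L\,d\pi\ \longrightarrow\ \frac1q+\Big(1-\frac1q\Big)\pi(\beta>\beta_c)\in\Big(\frac1q,1\Big). \tag{7}
$$

By continuity, $A_L(\beta')=\bar A_L$ for some $\beta'\in[0,\beta_{\max}]$. For large $L$ we have $\beta'>0$, because $A_L(0)=1/q$. Take $F_\lambda=\beta'U+\text{const}$, and let $\rho$ be the law of $\beta/\beta'$ under $\pi$. Both terms of (4) then vanish.

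Consequently both terms vanish at every minimizer. Lemma 1 gives (a), and the second term gives $A_L(\beta_L)=\bar A_L$.

If (b) failed for some choice of minimizers, a subsequence would satisfy the hypotheses of Lemma 2. Along it $A_L(\beta_L)$ would tend to $1/q$ or $1$, contradicting (7). ∎

### C. Convergence of the flow

The next bound holds at every temperature, including first-order transitions. Its proof uses the standard erasure decomposition of a noisy channel [23].

**Lemma 3.** *If $Q_\lambda=\mu_\beta$ with $\beta\le\beta_{\max}$, then $\mathrm{KL}(\nu_n\|\mu_\beta)\le CN/\sqrt{\log n}$ for every initial law and every $n\ge2$.*

*Proof.* Write $\mu=\mu_\beta$ and $D_n=\mathrm{KL}(\nu_n\|\mu)\le c_0N$. Only hidden units on nearest-neighbor bonds are connected, and their weights are bounded. So there is a constant $\gamma\in(0,1)$ such that, whatever the spins, all units of a given bond are off with probability at least $\gamma$.

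The hidden layer can therefore be sampled as follows. Each bond is *erased* independently with probability $\gamma$, regardless of the spins, and its units are set to $0$. The units of every other bond are drawn from a residual distribution depending only on its two spins.

Fix an integer $k\ge1$. If $k\le L$, let $S$ be the set of sites in $\{0,\dots,L-1\}^2$ having a coordinate divisible by $k$. If $k>L$, let $S$ be empty. Then $|S|\le4N/k$, and the other sites form mutually non-adjacent cells $C_1,C_2,\dots$ of at most $k^2$ sites. Under $\mu$, the cells are independent given $\sigma_S$.

The chain rule gives $D_n=D_S+\sum_id_i$. Here $D_S\le c_0|S|$ is the divergence of the marginals on $S$, and

$$
d_i=\mathbb E_{\nu_n}\mathrm{KL}\big(\nu_n(\sigma_{C_i}\mid\sigma_S,\sigma_{C_1},\dots,\sigma_{C_{i-1}})\,\big\|\,\mu(\sigma_{C_i}\mid\sigma_S)\big).
$$

Call a cell erased if every bond touching it is erased. This has probability at least $\kappa=\gamma^{4k^2}$. Let $I$ be the set of cells that are not erased. Given the erasure pattern, the next configuration is generated from $\sigma_S$ and the cells in $I$ alone.

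The divergence of the marginals on these sites is at most $D_S+\sum_{i\in I}d_i$. This follows from the chain rule, since by convexity dropping some conditioning cells can only decrease $d_i$. The flow preserves $\mu$, so data processing and averaging over the pattern give

$$
D_{n+1}\le D_S+(1-\kappa)\sum_id_i\le(1-\kappa)D_n+\frac{4\kappa c_0N}{k}.
$$

Hence $D_n\le c_0N(e^{-\kappa n}+4/k)$. For large $n$ choose $k=\big\lfloor\sqrt{\log n/(8\log\gamma^{-1})}\big\rfloor$, so that $\kappa\ge n^{-1/2}$. Bounded $n$ is covered by $D_n\le c_0N$. ∎

*Proof of Theorem 1(c).* For large $L$ we have $\beta_L\le\beta_{\max}$. The range of $U$ has length at most $4N$, so $\log(\mu_{\beta_L}/\mu_{\beta_c})\le4N|\beta_L-\beta_c|$. Lemma 3 now gives (5).

Let $E=\{\hat\beta>\beta_c+\eta\}$. If $E$ is nonempty, then $\beta'=\beta_c+\eta\le\beta_{\max}$. Concavity of the log-likelihood gives $\mu_{\beta'}\ge\mu_{\beta_c}$ on $E$. By (2),

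$$
\mu_{\beta_c}(E)\le\sum_\sigma\sqrt{\mu_{\beta_c}(\sigma)\mu_{\beta'}(\sigma)}=\frac{Z_{(\beta_c+\beta')/2}}{\sqrt{Z_{\beta_c}Z_{\beta'}}}\le e^{-c_1N\eta^2/8}.
$$

The same bound holds for $\{\hat\beta<\beta_c-\eta\}$. Applying the inequality $\nu(E)\log(1/\mu(E))\le\mathrm{KL}(\nu\|\mu)+\log2$ to both events proves (6). ∎

The last inequality applies equally to any thermometer whose error probability at $\beta_c$ is exponentially small in $N$.

### D. Comments on the ordinary loss

We now consider training with $\mathrm{KL}(P\|Q)$ alone, the objective of the RBM in [5]. First let the machine (3) have only nearest-neighbor couplings.

Let $u(\beta)$ be the infinite-volume probability that neighboring Potts spins agree. Let $u_-\le u_+$ be its one-sided limits at $\beta_c$, and put $\bar u=\int u\,d\pi$.

**Theorem 2.** *For the Potts model, the optimal nearest-neighbor machine has stable state $\mu_{\beta_L^*}$. As $L\to\infty$, $\beta^*_L$ tends to the unique $\beta^*$ with $u(\beta^*-)\le\bar u\le u(\beta^*+)$. In particular:*

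- *for $q\le4$, $\beta^*=\beta_c$ if and only if $\bar u=\frac12(1+q^{-1/2})$;*
- *for $q>4$, $\beta^*=\beta_c$ if and only if $\bar u\in[u_-,u_+]$, an interval of positive length.*

*Proof.* The machines form a minimal exponential family and $P$ has full support, so the minimizer exists and is unique. It inherits the symmetries of $P$. The averaging argument of Lemma 1 shows that it equals some $\mu_{\beta^*_L}$. Stationarity gives $\mathbb E_{\beta_L^*}U=\mathbb E_PU$, so $\beta_L^*$ lies in the convex hull of the support of $\pi$.

The functions $(2N)^{-1}\log Z_\beta$ are convex, and their limit is strictly convex by (2). The limit is differentiable exactly where the free and wired measures coincide [14, Theorem 4.63]. They coincide for all $\beta\ne\beta_c$ [14, Theorem 6.17; 15]. Thus $\mathbb E_\beta U/2N\to u(\beta)$ for $\beta\neq\beta_c$, and $\mathbb E_PU/2N\to\bar u$. Monotonicity gives $\beta_L^*\to\beta^*$.

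By (F2), $u_-<u_+$ exactly when $q>4$. The free and wired probabilities of an open edge at $p_c$ are $p_cu_-$ and $p_cu_+$. They sum to $1$ by duality, so $u_-+u_+=1+q^{-1/2}$. ∎

Thus ordinary training locks onto a first-order transition for an open set of training distributions. For $q\le4$ it reaches $T_c$ only if the training distribution is tuned.

For the Potts model, Theorem 2 also gives a simpler way to obtain the machine of Theorem 1. One solves this convex problem, then rescales all couplings by a common factor until the pooled bit has the correct frequency.

Next consider the fully connected RBM of [5], with $m$ hidden units and each spin written in $n_q=\lceil\log_2q\rceil$ bits. Its visible law is

$$
Q(v)\propto\exp\Big(a\cdot v+\sum_{j=1}^m\operatorname{sp}(z_j(v))\Big),\qquad\operatorname{sp}(z)=\log(1+e^z),
$$

where the inputs $z_j$ are arbitrary affine functions. Let $\mathcal L_m$ be the infimum of $\mathrm{KL}(P\|Q)$ over these machines.

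Let $y$ be the leading bit of a spin minus its mean over the $q$ colors. Let $Y=N^{-1}\sum_xy_x$ be the corresponding magnetization, so that $|Y|\le1$.

**Theorem 3.** *Let $q\le4$. Under $\mu_{\beta_c}$, $Y\to0$ in probability. However, there is $\eta>0$ such that the following holds for large $L$ and every RBM with $\mathrm{KL}(P\|Q)\le\mathcal L_m+K$.*

*(a) If some hidden unit has $\mathbb E_P|z_j|\le M$, then*

$$
Q(|Y|>\eta)\ge e^{-(2K+M+3)/(2\eta)}.
$$

*(b) For every $\varepsilon>0$ and all but at most $\varepsilon N$ values of $m$, with no condition on the weights,*

$$
Q(|Y|>\eta)\ge e^{-(2K+2n_q/\varepsilon+3)/(2\eta)}.
$$

For fixed $K$, and fixed $M$ or $\varepsilon$, the stable state therefore stays a fixed total-variation distance from the critical state.

*Proof.* The random-cluster representation gives

$$
\mathbb E_\beta Y^2=\operatorname{Var}(y)\,N^{-2}\sum_{x,x'}\phi(x\leftrightarrow x').
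$$

This includes the 4-state clock model, where $y=-\tau/2$. At $\beta_c$ the right side tends to zero by (F2). At fixed $\beta>\beta_c$ it stays bounded below, by (A4) and $\alpha\ge\theta(p)$ in the Appendix. By Fatou's lemma and $|Y|\ge Y^2$, we can fix $\eta>0$ with $\mathbb E_P|Y|\ge4\eta$ for large $L$.

(a) Put $\delta=Q(|Y|>\eta)>0$ and $w=\log(1/\delta)$. Replace $z_j$ by $z_j\pm wY$, which is again affine, and set

$$
\Delta_\pm=\operatorname{sp}(z_j\pm wY)-\operatorname{sp}(z_j).
$$

Neither replacement can lower the loss by more than $K$, so

$$
\mathbb E_P\Delta_\pm-\log\mathbb E_Qe^{\Delta_\pm}\le K .
$$

Since $|\Delta_\pm|\le w|Y|$, we have $\mathbb E_Qe^{\Delta_\pm}\le e^{w\eta}+\delta e^w\le2e^{w\eta}$. Since $z^+\le\operatorname{sp}(z)\le z^++\log2$, we also have

$$
\Delta_++\Delta_-\ge w|Y|-|z_j|-2\log2.
$$

Adding the two loss inequalities gives $2K\ge2\eta w-M-4\log2$, which proves (a).

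(b) As in [24], we compare machines differing by one hidden unit. The sequence $\mathcal L_m$ is nonnegative and nonincreasing, and $\mathcal L_0\le n_qN$. Hence $\mathcal L_m-\mathcal L_{m+1}\le n_q/\varepsilon$ for all but at most $\varepsilon N$ values of $m$. For such an $m$, append a unit with $z=0$, which does not change $Q$. Then apply (a) with $M=0$ and with $K+n_q/\varepsilon$ in place of $K$. ∎

## V. Discussion and Conclusion

Theorem 1 establishes the behavior proposed in [5] for a suitably trained RBM. It covers every model studied there and all higher-$q$ Potts models, in the limit of large lattices. It also gives a fixed point of the statistical kind asked for in [7]: the configurations keep changing, while their law converges to a Gibbs state in the critical window.

The mechanism is that a mixture of the two phases is only partly ordered at the largest scale. A single Gibbs state can reproduce partial order at that scale only near the transition. The ordinary loss instead matches the mean energy or retains magnetized configurations, as Theorems 2 and 3 show.

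The results concern optimizers of the exact loss with unlimited data. We do not prove that contrastive divergence finds them, and we report no simulations. Theorems 2 and 3 are asymptotic, so they do not contradict the short flows on small lattices observed in [5]. Deterministic autoencoders and clock models with $q\ge5$ are not covered.

## Appendix: The pooled bit away from criticality

We prove Lemma 2, first for the Potts model. Define

$$
e(r)=\begin{cases}\phi^1_{\Lambda_{2r}}(\Lambda_r\leftrightarrow\partial\Lambda_{2r}),&p<p_c,\\[2pt]
\phi^0_{\Lambda_{2r}}(\text{no open circuit in }\Lambda_{2r}\setminus\Lambda_r\text{ surrounds }\Lambda_r),&p>p_c.\end{cases}
$$

**Step 1: $e(r)\to0$ whenever $r\ge\varepsilon L$ for a fixed $\varepsilon>0$.** The absence of an open circuit is a dual crossing, and the dual of a free measure is wired. So it suffices to treat $p<p_c$; the half-unit shift of the dual boxes does not affect the argument.

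In case (i), a union bound in (F1) gives $e(r)\le8re^{-c(p)r}$. Monotonicity makes this uniform for $p$ bounded away from $p_c$.

In case (ii), let $r'=\lfloor3r/2\rfloor$ and $E=\{\Lambda_r\leftrightarrow\partial\Lambda_{r'}\}$. Let $D$ be the event that a dual circuit separates $\Lambda_{r'}$ from $\partial\Lambda_{2r}$. By (F2) and monotonicity, $\phi^1_{\Lambda_{2r}}(D\mid E)\ge c$. Conditioning on the outermost dual circuit gives $\phi^1_{\Lambda_{2r}}(E\mid D)\le\phi_p(E)$. Hence

$$
e(r)\le\phi^1_{\Lambda_{2r}}(E)\le C\phi_p(E).
$$

Put $n=\lfloor r/10\rfloor$, and let $h$ be the $\phi_p$-probability of crossing an $8n\times2n$ rectangle in the long direction. Glue $k$ such crossings by crossings of the $2n\times2n$ overlaps. FKG gives

$$
h^{2k}\le(2n+1)\,\phi_p(0\leftrightarrow\partial\Lambda_{6nk}).
$$

Letting $k\to\infty$ yields $h\le e^{-3n/\xi}$, which tends to zero with $L$.

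The event $E$ forces a short-direction crossing of one of a bounded number of such rectangles, of either orientation, with corners in $n\mathbb Z^2$. By (F3), $\phi_p(E)\le C\psi^{-1}(h)\to0$.

**Step 2: the disordered side.** The blocks are connected with probability at most $e(b)$. If they are not connected, add one uniform element of $\mathbb Z_q$ to the colors of all clusters meeting $B_1$. This preserves the conditional law, randomizes the pooled color of $B_1$ and leaves $B_2$ unchanged. Hence $|A_L-1/q|\le e(b)\to0$.

**Step 3: an arm estimate.** From now on $p>p_c$. Conditioning on the outermost open circuit shows that, for increasing events $E$ determined in $\Lambda_r$,

$$
\phi^0_{\Lambda_{2r}}(E)\ge(1-e(r))\,\phi^1_{\Lambda_{2r}}(E). \tag{A1}
$$

Put $a(s)=\phi^1_{\Lambda_s}(0\leftrightarrow\partial\Lambda_s)$, with $a(0)=1$, and $\alpha=\phi^1_{\Lambda_{2r}}(0\leftrightarrow\partial\Lambda_r)$. We claim that

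$$
\Sigma:=\sum_{|x|\le4r}a(\lfloor|x|/4\rfloor)^2\le Cr^2\alpha^2 . \tag{A2}
$$

In case (i) this is immediate, since $a\le1$ and $\alpha\ge\theta(p)$ is bounded below.

For case (ii) we recall the classical bound

$$
\phi_{p_c}(\Lambda_s\leftrightarrow\partial\Lambda_r)\ge c(s/r)^{1/2},\qquad1\le s\le r. \tag{A3}
$$

By (F2), with probability at least $c$ there are both an open vertical crossing of $[-6r,-2r]\times[-2r,2r]$ and a dual vertical crossing of $[2r,6r]\times[-2r,2r]$. An interface between them meets the horizontal axis in one of $O(r/s)$ boxes of radius $s$. Both an open path and a dual path then run from that box to distance $r$. These two events are negatively correlated by FKG. By self-duality their probabilities agree up to constants, and (A3) follows.

For $p>p_c$, (F2) gives $1-e(s)\ge c$ at every scale. So (A1) yields $a(4s)\le C\phi_p(0\leftrightarrow\partial\Lambda_{2s})$. For $2s\le r$, glue an arm from $0$ to $\partial\Lambda_{2s}$, a circuit in $\Lambda_{2s}\setminus\Lambda_s$, and an arm from $\Lambda_s$ to $\partial\Lambda_r$. By FKG and (A3),

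$$
\alpha\ge\phi_p(0\leftrightarrow\partial\Lambda_r)\ge c\,a(4s)\,(s/r)^{1/2}.
$$

Since $a$ is nonincreasing and $a(4)\ge c$, we get $a(s)^2\le C\alpha^2r/(s+1)$ for $0\le s\le r$. Summation proves (A2).

**Step 4: one cluster dominates both blocks.** Fix $0<\varepsilon<1/100$, and put $t=\lfloor\varepsilon b\rfloor$ and $r=3t$. Consider the $O(\varepsilon^{-2})$ points $z\in t\mathbb Z^2$ within distance $t$ of $[-b,5b]\times[-b,b]$. Let $\mathcal G$ be the event that each annulus $\Lambda_{2t}(z)\setminus\Lambda_t(z)$ contains an open circuit surrounding its inner box. By Step 1,

$$
\phi(\mathcal G^c)\le C\varepsilon^{-2}e(t)\to0 .
$$

The circuits of two neighboring grid points have overlapping interiors, and each has a point outside the other. They therefore intersect. So on $\mathcal G$ all the circuits belong to one cluster $G$.

Let $E_x=\{x\leftrightarrow\partial\Lambda_r(x)\}$. If $x$ is in either block and $E_x$ occurs, the path meets one of the circuits, so $x\in G$. For $B=B_1$ or $B_2$, define

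$$
V=\sum_{x\in B}\mathbf 1_{E_x},\qquad W=\#\{(x,x')\in B^2:|x-x'|\le r,\ x\leftrightarrow x'\}.
$$

On $\mathcal G$ we then have $|G\cap B|\ge V$ and $\sum_{G'\ne G}|G'\cap B|^2\le W$, where the sum is over the other clusters.

Suppose $|x-x'|\le4r$, and put $s=\lfloor|x-x'|/4\rfloor$. Comparison with wired conditions in the boxes $\Lambda_s(x)$ and $\Lambda_s(x')$ bounds both $\phi(x\leftrightarrow x')$ and $\phi(E_x\cap E_{x'})$ by $a(s)^2$. If $|x-x'|>4r$, the same comparison in boxes of radius $2r$ gives $\phi(E_x\cap E_{x'})\le\alpha^2$. Also $\phi(E_x)\ge(1-e(r))\alpha$ by (A1). Therefore

$$
\mathbb EW\le|B|\Sigma,\qquad\mathbb E(V-\alpha|B|)^2\le2e(r)\alpha^2|B|^2+|B|\Sigma .
$$

By (A2), $|B|\Sigma\le C\varepsilon^2\alpha^2|B|^2$. Chebyshev's inequality now gives

$$
\phi\big(\mathcal G\cap\{V\ge\tfrac12\alpha|B|\}\big)\ge1-C\varepsilon^2-o(1),\qquad\mathbb EW\le C\varepsilon^2\alpha^2|B|^2. \tag{A4}
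$$

**Step 5: coloring.** Condition on a bond configuration in the event of (A4), and on the color of $G$. Subtract the count of any other fixed color in $B$ from the count of the color of $G$. This difference has mean $|G\cap B|\ge\alpha|B|/2$ and variance at most $W$.

By Chebyshev's inequality and (A4), the color of $G$ is the strict winner in both blocks except with probability $C\varepsilon^2+o(1)$. Letting $L\to\infty$ and then $\varepsilon\to0$ gives $A_L\to1$.

**Step 6: the 4-state clock model.** Apply the preceding steps to the independent bond configurations of $\tau$ and $\tau'$. In Step 2, use independent sign flips in the two copies. These act transitively on the four colors, so $|A_L-1/4|\le2e(b)$.

On the ordered side, let $G,G^\dagger$ be the two dominant clusters and $W,W^\dagger$ the corresponding pair counts. By symmetry, take both clusters to have sign $+$. Let $M_1,M_2,M_3$ be the sums of $\tau$, $\tau'$ and $\tau\tau'$ over $B$. Their conditional means are $|G\cap B|$, $|G^\dagger\cap B|$ and $|G\cap G^\dagger\cap B|\ge0$.

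Each conditional variance is at most $W+W^\dagger$. For $M_3$, this is because a pair of sites contributes only if it is connected in both copies and does not lie in $G\cap G^\dagger$.

The count of the color $(+,+)$ exceeds the other three counts by $(M_1+M_2)/2$, $(M_1+M_3)/2$ and $(M_2+M_3)/2$. By (A4) and Chebyshev's inequality, all three are positive in both blocks except with probability $C\varepsilon^2+o(1)$. This proves Lemma 2. ∎
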